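\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\sing}{{\mathrm{sing}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title[Consecutive jet schemes]{Irreducibility and reducedness of\\ consecutive jet schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

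\begin{abstract}
We show that reducibility of the $m$-th jet scheme of a variety does not imply reducibility of the next one. This answers a question of Ishii. Our example is a normal Gorenstein fivefold with an isolated singularity whose jet scheme of order $m\geq 1$ is irreducible exactly when $m=2$. There is no Gorenstein example of smaller dimension.

In the opposite direction we prove that if a jet scheme of an arbitrary scheme of finite type is integral, then so are all its jet schemes of lower order. For a variety in characteristic zero and all but finitely many $m$, it is enough that the $m$-th jet scheme be reduced.
\end{abstract}
\maketitle

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

The jet scheme $X_m$ of a variety $X$ parametrizes the solutions of the equations of $X$ modulo $t^{m+1}$. Musta\c t\u a \cite{Mu1} proved that a local complete intersection variety in characteristic zero has rational singularities if and only if all its jet schemes are irreducible. For such varieties irreducibility is monotone in $m$: if $X_{m+1}$ is irreducible then so is $X_m$ \cite[Proposition 1.6]{Mu1} (see \cite{Mu2} for an extension to more general jets). The proof rests on the fact that no component of $X_m$ has dimension less than $(m+1)\dim X$.

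This fact is not available for other varieties. Components of smaller dimension already occur for determinantal varieties, by the work of Ko\v sir and Sethuraman \cite{KS} and Docampo \cite{Do}. Further classes beyond complete intersections were studied by Moreau and Yu \cite{MY} and by De Negri and Sbarra \cite{DS}. Ishii, who showed in \cite{Is1} that many properties pass from $X_m$ to $X$, has asked whether the monotonicity holds in general: \emph{if $X_m$ is reducible, must $X_{m+1}$ be reducible?} She asked the same about nonreducedness.

We answer the first question in the negative, in every characteristic. Take the cone of $3\times 3$ matrices of rank at most one and extract roots of five general linear forms. We get a normal Gorenstein fivefold $X$ with an isolated singularity, for which $X_1$ is reducible, $X_2$ is irreducible, and all later jet schemes are reducible again (Theorem \ref{th:example}). In characteristic zero the singularity can be taken to be rational. The dimension is the least possible among Gorenstein varieties: the answer is positive for curves, surfaces, Cohen--Macaulay threefolds and Gorenstein fourfolds (Theorem \ref{th:low}).

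The conjunction of the two properties behaves better. We prove, with no assumption on the singularities, that if $X_m$ is integral then $X_j$ is integral for all $j\leq m$ (Theorem \ref{th:integral}). The proof uses the family in which two jets collide. This family is part of the factorization structure of jet schemes of Beilinson and Drinfeld \cite{BD}.

For the question on nonreducedness our answer is positive but not complete. In characteristic zero we show that every generically reduced component of $X_m$ comes from a Rees valuation of the ideal of $X$. We deduce that for a given variety the implication ``$X_m$ nonreduced $\Rightarrow$ $X_{m+1}$ nonreduced'' holds for all but finitely many $m$, and for all $m$ if the normal cone of $X$ is irreducible (Theorem \ref{th:reduced}). We do not know whether exceptional values of $m$ occur.

In Section 1 we state the known results which we use. Section 2 introduces the collision of jets and proves the theorem on integrality. In Section 3 we compare the dimensions of consecutive jet schemes and treat varieties of small dimension. Section 4 is concerned with reducedness. The counterexample is constructed in Section 5, and its proof can be read directly after Section 1.

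All schemes are separated and of finite type over an algebraically closed field $K$, except for spaces of arcs. A variety is an integral scheme. The characteristic of $K$ is arbitrary unless we say otherwise.

\section{Jet schemes and the results used}

The $m$-th jet scheme of $X$ is defined by $X_m(R)=X(R[t]/(t^{m+1}))$ for $K$-algebras $R$. We denote by $\pi_m:X_m\to X$ the projection and by $\sigma_m:X\to X_m$ the section given by constant jets. A morphism $\phi$ induces morphisms $\phi_m$ of jet schemes, and this construction commutes with fiber products. The group $\Gm$ acts on $X_m$ by rescaling $t$. A closed $\Gm$-stable subset which contains a jet $\gamma$ also contains $\sigma_m(\pi_m(\gamma))$.

Let $X$ be a variety of dimension $n$. The open set $\pi_m^{-1}(X_\reg)$ is smooth and irreducible of dimension $(m+1)n$. Its closure $X_m^0$ is the \emph{main component} of $X_m$. All the other irreducible components lie over $X_\sing$, and we call them \emph{extra}.

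We shall use the following results.

\begin{enumerate}
\item {\bf Dimension of inverse images.}
Let $\phi:A\to B$ be a morphism of smooth varieties and let $Z\subset B$ be an irreducible closed subset of codimension $c$. Then every component of $\phi^{-1}(Z)$ has codimension at most $c$.

\smallskip
\item {\bf Lifting from a hypersurface.}
Let $R$ be a local ring of a scheme and let $s$ be a nonzerodivisor in its maximal ideal. If $R/sR$ is normal, Cohen--Macaulay, Gorenstein or a complete intersection, then so is $R$. In characteristic zero the same is true for rational singularities \cite{El}.

\smallskip
\item {\bf Structure theorems} (Hilbert--Burch, Buchsbaum--Eisenbud; see \cite[1.4, 3.4]{BH}).
In a regular local ring, a Cohen--Macaulay ideal of height two is generated by the maximal minors of an $r\times(r+1)$ matrix. A Gorenstein ideal of height three is generated by the Pfaffians of order $2r$ of an alternating matrix of size $2r+1$.
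\end{enumerate}

In the remaining statements the characteristic is zero. In (4) and (5), $X\subsetneq A=\bA^N$ is a closed subvariety with ideal $I$.

\begin{enumerate}
\setcounter{enumi}{3}
\item {\bf Components of contact loci} (\cite[Section 2]{ELM}, \cite{dFEI}).
Let $V$ be an irreducible component of $X_m$ and let $C_V$ be its inverse image in the space of arcs of $A$. There exist a birational morphism $\mu:Y\to A$ from a smooth variety, a smooth prime divisor $E\subset Y$ and an integer $q\geq 1$, such that $C_V$ is the closure of the image of the set of arcs on $Y$ having order $q$ along $E$. If $\kappa$ is the order of the Jacobian determinant of $\mu$ along $E$, then $V$ has codimension $q(\kappa+1)$ in $A_m$.

\smallskip
\item {\bf Rees valuations and symbolic powers.}
The \emph{Rees valuations} of $I$ are the finitely many valuations given by the prime divisors which lie over $X$ on the normalized blow-up of $I$. One of them is the order of vanishing $\ord_X$ along $X$. It is the only one exactly when the normal cone of $X$ in $A$ is irreducible.

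The symbolic powers of $I$ are $I^{(k)}=\{g\mid \ord_X(g)\geq k\}$. If $w\neq\ord_X$ is a Rees valuation, then $w(g)<k\,w(I)$ for some $k$ and some $g\in I^{(k)}$. This is the irredundancy of Rees valuations \cite[Chapter 10]{SH}. By the Zariski--Nagata theorem, $I^{(k)}\subset\mathfrak m_x^k$ for every closed point $x\in X$ \cite[Section 3.9]{Ei}.

\smallskip
\item {\bf A criterion for rational singularities} (\cite{dFD}, see also \cite{Is2}).
Let $X$ be a variety of dimension $n$ with $\dim\pi_m^{-1}(X_\sing)<(m+1)n$ for all $m$. Then $X$ is Mather--Jacobian canonical, and so it has rational singularities.
\end{enumerate}

\section{Collision of jets and integrality}

\begin{definition}
Let $X$ be an affine scheme and let $a,b\geq 0$. Put $m=a+b+1$ and
$$P=t^{a+1}(t-s)^{b+1}\in K[s,t].$$
The \emph{collision scheme} of type $(a,b)$ is the scheme $\cX$ over $\bA^1=\Spec K[s]$ such that $\cX(R)=X(R[t]/(P))$ for every $K[s]$-algebra $R$.
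\end{definition}

To construct it, embed $X$ in $\bA^N$ and substitute polynomials in $t$ of degree at most $m$ into the equations of $X$. The coefficients of the remainders modulo the monic polynomial $P$ define $\cX$ in $\bA^{N(m+1)}\times\bA^1$. Setting $t=0$ gives a morphism $\mathrm{ev}:\cX\to X$.

\begin{lemma}\label{le:collision}
\begin{enumerate}
\item The fiber of $\cX$ over $s=0$ is $X_m$. The open subscheme $s\neq0$ is $X_a\times X_b\times\Gm$.
\item For a closed point $x\in X$, the constant maps to $x$ form a section of $\cX\to\bA^1$. Its value is $\sigma_m(x)$ for $s=0$, and $(\sigma_a(x),\sigma_b(x),s)$ for $s\neq 0$.
\item The morphism $\cX\to\bA^1$ is smooth at the points of $\pi_m^{-1}(X_\reg)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the Chinese remainder theorem, and (2) from the definition. Since $R[t]/(P)$ is finite over $R$, the maps which factor through $X_\reg$ form an open subscheme of $\cX$. If $R\to R'$ is surjective with nilpotent kernel, so is $R[t]/(P)\to R'[t]/(P)$. As $X_\reg$ is smooth, this open subscheme is formally smooth over $\bA^1$. This proves (3).
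\end{proof}

The collision scheme need not be flat over $\bA^1$. The next proof shows that it is flat along the special fiber when this fiber is integral.

\begin{theorem}\label{th:integral} {\bf Descent of integrality.}
Let $X$ be a scheme such that $X_m$ is integral. Then $X_j$ is integral for every $j\leq m$.

If moreover $X_m$ is normal, Cohen--Macaulay, Gorenstein, a local complete intersection, or (in characteristic zero) has rational singularities, then every $X_j$ with $j\leq m$ has the same property.
\end{theorem}

\begin{proof}
Since $\pi_m$ has a section, $X$ is integral. Any two nonempty open subsets of $X$ meet, and so do their jet schemes. Hence we may assume that $X$ is affine. Write $m=a+b+1$ and let $\cX$ be the collision scheme of type $(a,b)$. We prove the assertions for $X_a$.

Fix a closed point $x\in X$ and let $R$ be the local ring of $\cX$ at the point $\sigma_m(x)$ of the special fiber. By assumption $sR$ is a prime ideal. It corresponds to the generic point of $X_m$, which lies over $X_\reg$. By Lemma \ref{le:collision}(3), $sR$ is not a minimal prime. Choose a prime $\mathfrak p\subsetneq sR$. Then $s\notin\mathfrak p$, so $\mathfrak p=s\mathfrak p$, and $\mathfrak p=0$ by Nakayama's lemma. Thus $R$ is a domain, and $s\neq 0$ in $R$.

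It follows that $\sigma_m(x)$ has an integral open neighborhood $\cU\subset\cX$. By Lemma \ref{le:collision}(2), $\cU$ contains $(\sigma_a(x),\sigma_b(x),s)$ for some $s\neq 0$. The projection $X_a\times X_b\times\Gm\to X_a$ is flat. Therefore the local ring of $X_a$ at $\sigma_a(x)$ is a domain, for every closed point $x\in X$.

The nonreduced locus of $X_a$ is closed and $\Gm$-stable, and contains no constant jet. So it is empty. Each irreducible component $C$ of $X_a$ is $\Gm$-stable, so the closed subset $\sigma_a^{-1}(C)$ of $X$ is nonempty. These subsets are pairwise disjoint and cover the connected scheme $X$. Hence there is only one component, and $X_a$ is integral. The same argument applies to $X_b$.

Suppose now that $X_m$ has one of the listed properties. By 1(2) the ring $R$ has it, and after shrinking $\cU$ we may assume that $\cU$ has it. The set of $(\eta,s)\in X_b\times\Gm$ with $(\sigma_a(x),\eta,s)\in\cU$ is open and nonempty. Since $X_b$ is integral, it contains a point at which $X_b\times\Gm$ is smooth. Thus $X_a$ has the property at $\sigma_a(x)$. The locus where the property fails is closed and $\Gm$-stable, so it is empty.
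\end{proof}

\begin{corollary}
If $X_m$ is normal, then $X_j$ is normal for all $j\leq m$. In characteristic zero the same holds for rational singularities.
\end{corollary}

\begin{proof}
We may assume that $X$ is connected. Then $X_m$ is connected and normal, so it is integral.
\end{proof}

\section{Components of large dimension}

In this section $X$ is a singular variety of dimension $n$. We put
$$\varepsilon_m(X):=\dim\pi_m^{-1}(X_\sing)-(m+1)n.$$
If $X_m$ is irreducible then $\varepsilon_m(X)<0$.

\begin{proposition}\label{pr:excess}
For every $m$ we have $\varepsilon_{m+1}(X)\geq\varepsilon_m(X)$. In particular, if $X_m$ has an extra component of dimension at least $(m+1)n$, then all the later jet schemes are reducible.
\end{proposition}

\begin{proof}
We may assume that $X$ is affine. Let $\cX$ be the collision scheme of type $(m,0)$ and let $C$ be an irreducible component of $\pi_m^{-1}(X_\sing)$. It is $\Gm$-stable, so it contains a constant jet $\sigma_m(x)$. Let $\mathcal C\subset\cX$ be the closure of $C\times X\times\Gm$. By Lemma \ref{le:collision}(2) it contains $\sigma_{m+1}(x)$. So its fiber over $s=0$ is nonempty, and therefore has dimension $\dim C+n$. Since $\mathrm{ev}(\mathcal C)\subset X_\sing$, this fiber lies in $\pi_{m+1}^{-1}(X_\sing)$.
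\end{proof}

The following lemma is known (see \cite{KS}, \cite{Do}, \cite{DS}). We include the short proof.

\begin{lemma}\label{le:generic}
Let $D$ be the variety of $r\times(r+1)$ matrices of rank at most $r-1$, or the variety of alternating matrices of size $2r+1$ and rank at most $2r-2$. Then $D_m$ is irreducible for all $m$.
\end{lemma}

\begin{proof}
The matrices of rank exactly $r-1$, respectively $2r-2$, are smooth points of $D$. Lift a given jet of $D$ to a matrix over $K[[t]]$. Changes of bases over $K[[t]]$ preserve $D_m$ and $D_m^0$.

In the first case we may therefore assume that the matrix is $B=(\Delta\mid 0)$, where $\Delta$ is a diagonal $r\times r$ matrix and $t^{m+1}$ divides $\det\Delta$. Let $B_\epsilon$ be obtained by placing $\epsilon\in K$ on the superdiagonal of $\Delta$. This does not change the maximal minors. For $\epsilon\neq0$ the matrix $B_\epsilon(0)$ has rank $r-1$. Hence the jet of $B$ lies in $D_m^0$.

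In the second case, by the normal form of alternating matrices over $K[[t]]$, we may assume that the matrix is
$$\begin{pmatrix}0&B\\-B^{T}&0\end{pmatrix}$$
with $B=(\Delta\mid0)$ as before. For any $r\times(r+1)$ block $B$, the Pfaffians of order $2r$ of this matrix are zero or, up to sign, the maximal minors of $B$. So we can use the same deformation $B_\epsilon$.
\end{proof}

\begin{theorem}\label{th:low} {\bf Descent of irreducibility in small dimension.}
Let $X$ be a variety satisfying one of the following conditions.
\begin{enumerate}
\item Each local ring at a closed point is a complete intersection, or is Cohen--Macaulay of embedding codimension two, or is Gorenstein of embedding codimension three.
\item $X$ is a curve, a surface, a Cohen--Macaulay threefold or a Gorenstein fourfold.
\end{enumerate}
If $X_m$ is irreducible, then $X_j$ is irreducible for every $j\leq m$.
\end{theorem}

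\begin{proof}
We may assume that $X$ is singular and $m\geq1$. By Proposition \ref{pr:excess}, $\varepsilon_j(X)<0$ for all $j\leq m$.

(1) By 1(3), $X$ is locally of the form $\phi^{-1}(D)$ for a morphism $\phi:A\to B$ of smooth varieties with $\dim A=n+c$. Here $B$ is an affine space and $D\subset B$, of codimension $c$, is either the origin or one of the varieties of Lemma \ref{le:generic}. The set $D_j$ is irreducible of codimension $(j+1)c$ in $B_j$. By 1(1), every component of $X_j=\phi_j^{-1}(D_j)$ has dimension at least $(j+1)n$. Since $\varepsilon_j(X)<0$, there is no extra component.

(2) The fiber $\pi_1^{-1}(x)$ is the Zariski tangent space at $x$. So the inequality $\varepsilon_1(X)<0$ shows that the embedding codimension is at most $n-1$ at every point. A variety of embedding codimension at most one is locally a hypersurface. Thus $X$ satisfies (1).
\end{proof}

\section{Reduced jet schemes and Rees valuations}

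In this section the characteristic is zero. Until Theorem \ref{th:reduced}, $X\subsetneq A=\bA^N$ is a closed subvariety with ideal $I=(f_1,\ldots,f_r)$, and $f=(f_1,\ldots,f_r)$.

\begin{proposition}\label{pr:rees}
Let $V$ be an irreducible component of $X_m$ along which $X_m$ is generically reduced. Let $E$ and $q$ be associated with $V$ as in {\rm 1(4)}. Then $\ord_E$ is a Rees valuation of $I$, and $q\cdot\ord_E(I)=m+1$.
\end{proposition}

\begin{proof}
Put $e=\ord_E(I)$, so that $qe\geq m+1$. We may shrink $Y$ around the generic point of $E$. So assume that $Y$ has \'etale coordinates $z,y_1,\ldots,y_{N-1}$ with $E=\{z=0\}$, that the Jacobian determinant of $\mu$ is $z^\kappa$ times a unit, and that
$$f\circ\mu=z^e u,\qquad u:Y\to\bA^r\setminus\{0\}.$$
Choose an arc $\widetilde\gamma$ on $Y$ of order $q$ along $E$, such that the $m$-jet $\gamma_m$ of $\gamma=\mu\circ\widetilde\gamma$ is a smooth point of the scheme $X_m$. This is possible because such jets $\gamma_m$ are dense in $V$. Put $p=\widetilde\gamma(0)\in E$.

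Consider the free $K[[t]]$-module $\Lambda=\gamma^*T_A$. By means of $d\mu$ we regard vector fields along $\widetilde\gamma$ as elements of $\Lambda$. Define the submodules
$$\Lambda_0=\langle z\partial_z,\partial_{y_1},\ldots,\partial_{y_{N-1}}\rangle,\qquad
\Lambda_1=\{\xi\in\Lambda\mid df(\xi)\equiv0\bmod t^{m+1}\}.$$
The length of $\Lambda/\Lambda_0$ is $q\kappa+q$. The quotient $\Lambda_1/t^{m+1}\Lambda$ is the tangent space of $X_m$ at $\gamma_m$. So the length of $\Lambda/\Lambda_1$ is the codimension of $V$ in $A_m$, which is $q(\kappa+1)$ as well. We have
$$df(z\partial_z)=z^e(eu+z\,\partial_zu),\qquad df(\partial_{y_i})=z^e\,\partial_{y_i}u.$$
Hence $\Lambda_0\subset\Lambda_1$, and by the equality of lengths $\Lambda_0=\Lambda_1$. Applying this equality to $t^{-1}\xi$ we get:
$$\mbox{if $\xi\in\Lambda_0\setminus t\Lambda_0$ and $\xi\in t\Lambda$, then $df(\xi)\not\equiv0\bmod t^{m+2}$.}\eqno(*)$$
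For $\xi=z\partial_z$ this gives $qe\leq m+1$. Thus $qe=m+1$.

We claim that the morphism $(\mu,[u]):E\to A\times\bP^{r-1}$ has injective differential at $p$. Otherwise there are a nonzero combination $\eta=\sum c_i\partial_{y_i}$, with $c_i\in K$, and $\lambda\in K$ such that
$$d\mu_p(\eta)=0,\qquad du_p(\eta)=\lambda u(p).$$
Put $\xi=\eta-(\lambda/e)z\partial_z$. Then $\xi\in\Lambda_0\setminus t\Lambda_0$ and $\xi\in t\Lambda$. On the other hand
$$df(\xi)=z^e\bigl(du(\eta)-\lambda u-(\lambda/e)z\,\partial_zu\bigr),$$
and the expression in parentheses vanishes at $t=0$. This contradicts $(*)$.

So the image of $E$ in the blow-up of $I$, which is a closed subvariety of $A\times\bP^{r-1}$, has dimension $N-1$. The center of $\ord_E$ on the normalized blow-up is therefore a divisor.
\end{proof}

\begin{lemma}\label{le:arcs}
Suppose that $I$ has a Rees valuation other than $\ord_X$. Let $h$ be a polynomial which does not vanish identically on $X$. Then there exist integers $k,c$ and $g\in I^{(k)}$ with the following property. For every sufficiently large $b$ there is an arc $\gamma$ on $A$ with
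$$\ord_\gamma(I)=b,\qquad\ord_\gamma(g)<kb,\qquad\ord_\gamma(h)=c.$$
\end{lemma}

\begin{proof}
Let $\mu:Y\to A$ be a log resolution of $I$, with $I\cO_Y=\cO_Y(-D)$. Let $E_0\subset Y$ be the divisor with valuation $\ord_X$. It has coefficient one in $D$. An element $g\in I^{(k)}$ is a rational section of $\cO_Y(-kD)$ which is regular at the generic point of $E_0$. Its restriction $\overline g$ to $E_0$ is zero exactly when $g\in I^{(k+1)}$.

We show first that some $\overline g$ is not regular on $E_0$. Suppose the contrary. Then
$$\bigoplus_{k\geq0}I^{(k)}/I^{(k+1)}\subset\bigoplus_{k\geq0}H^0(E_0,\cO_{E_0}(-kD)).$$
Since $E_0$ is proper over the blow-up of $I$, the right side is a finite module over the Rees algebra $\bigoplus I^k$. So is the left side. Hence there is $k_0$ such that
$$I^{(k+1)}=I\cdot I^{(k)}+I^{(k+2)}\qquad\mbox{for }k\geq k_0.$$
Iterating, we get $I^{(k+1)}\subset I\cdot I^{(k)}+I^{(j)}$ for all $j$. By the Zariski--Nagata theorem and Krull's intersection theorem, $I^{(k+1)}=I\cdot I^{(k)}$ at each closed point of $X$. Outside $X$ this equality is trivial. It follows that $I^{(k_0+j)}\subset I^j$ for all $j$.

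Now for $g\in I^{(k)}$, $k\geq 1$, and large $l$ we have $g^l\in I^{kl-k_0}$. Letting $l$ grow, we obtain $w(g)\geq k\,w(I)$ for every Rees valuation $w$. This contradicts 1(5).

Fix $g\in I^{(k)}$ such that $\overline g$ is not regular. In particular $\ord_X(g)=k$. Replace $Y$ by a log resolution of $gh\cdot I$ which dominates it. The new divisor $E_0$ is proper and birational over the old one, so $\overline g$ is still not regular. The divisor of $\overline g$ is the restriction to $E_0$ of $\operatorname{div}(g\circ\mu)-kD$. So there is a component $E_1$ of $D$ which meets $E_0$ and satisfies
$$\ord_{E_1}(g)<k e_1,\qquad\mbox{where }e_1=\ord_{E_1}(I).$$

For $b>e_1$ take an arc on $Y$ through a general point of $E_0\cap E_1$, with order $b-e_1$ along $E_0$ and order $1$ along $E_1$. Its image $\gamma$ satisfies
$$\ord_\gamma(I)=b,\qquad\ord_\gamma(g)=k(b-e_1)+\ord_{E_1}(g)<kb,\qquad\ord_\gamma(h)=\ord_{E_1}(h).\qedhere$$
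\end{proof}

\begin{proposition}\label{pr:dichotomy}
\begin{enumerate}
\item If the normal cone of $X$ in $A$ is irreducible, then for every $m$ the scheme $X_m$ is generically nonreduced along each of its extra components.
\item If the normal cone is reducible, then for every sufficiently large $m$ the scheme $X_m$ has an extra component along which it is generically nonreduced.
\end{enumerate}
\end{proposition}

\begin{proof}
If $V$ is an extra component, then the center on $A$ of the associated divisor $E$ lies in $X_\sing$. So $\ord_E\neq\ord_X$, and (1) follows from Proposition \ref{pr:rees}.

For (2), choose a polynomial $h$ which vanishes on $X_\sing$ but not on $X$. Let $\gamma$ be the arc given by Lemma \ref{le:arcs} for $b=m+1$. Its $m$-jet $\gamma_m$ lies in $X_m$.

Near a smooth point of $X$ we have $g\in I^k$. Hence the closed condition $\ord(g)\geq kb$ holds for all arcs on $A$ whose $m$-jet lies in $\pi_m^{-1}(X_\reg)$. By density it holds for all arcs whose $m$-jet lies in $X_m^0$. Thus $\gamma_m\notin X_m^0$.

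Let $e$ be the largest value taken on $I$ by a Rees valuation. Let $V$ be an extra component along which $X_m$ is generically reduced. By Proposition \ref{pr:rees}, on $C_V$ we have
$$\ord(h)\geq q\cdot\ord_E(h)\geq q\geq b/e.$$
So $\gamma_m\notin V$ as soon as $b>ce$. Any component of $X_m$ which contains $\gamma_m$ is then as required.
\end{proof}

\begin{theorem}\label{th:reduced} {\bf Descent of reducedness.}
Let $X$ be a variety in characteristic zero. There is an integer $m_0$ such that if $m\geq m_0$ and $X_m$ is reduced, then $X_j$ is integral for every $j\leq m$.

One can take $m_0=0$ if $X$ is covered by affine open subsets which have irreducible normal cones in affine spaces.
\end{theorem}

\begin{proof}
Apply Proposition \ref{pr:dichotomy} to the members $U$ of a finite affine open cover. If one of the normal cones is reducible, then $X_m$ is nonreduced for all large $m$, and there is nothing more to prove. If all of them are irreducible and $X_m$ is reduced, then no $U_m$ has an extra component. So $X_m$ is integral, and we apply Theorem \ref{th:integral}.
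\end{proof}

\begin{corollary}
Let $X$ be a variety in characteristic zero such that $X_m$ is reduced for infinitely many $m$. Then all jet schemes of $X$ are integral, and $X$ has rational singularities.
\end{corollary}

\begin{proof}
Combine Theorem \ref{th:reduced} with 1(6).
\end{proof}

\begin{remark}
The normal cone of a local complete intersection is a vector bundle. So for such a variety $X_m$ is irreducible whenever it is reduced. This is the converse of \cite[Proposition 1.5]{Mu1}. The case $m=1$ of the converse goes back to Musta\c t\u a.
\end{remark}

\section{A reducible jet scheme followed by an irreducible one}

The characteristic is again arbitrary. Let $\Mat\simeq\bA^9$ be the space of $3\times3$ matrices, and let $T\subset\Mat$ be defined by the $2\times2$ minors. It is the cone over the Segre variety $\bP^2\times\bP^2$. It is a Gorenstein variety of dimension five \cite[7.3]{BH}, and its only singular point is $0$. We represent an $m$-jet of $\Mat$ by a matrix $M(t)$ of polynomials of degree at most $m$.

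We need two facts on the main components of the jet schemes of $T$. They are special cases of the description of orbit closures in \cite{Do}, and we prove them directly.

\begin{lemma}\label{le:T}
\begin{enumerate}
\item If $M(t)\in T_m^0$, then $t^{2m+2}$ divides $\det M(t)$.
\item For every constant matrix $B$, the $2$-jet $t^2B$ lies in $T_2^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is closed, so we may assume that $M(0)\neq0$. Row and column operations over $K[[t]]$ transform $M(t)$ into a block diagonal matrix $\diag(1,M')$, where $M'$ is a $2\times2$ matrix. They preserve the ideal of $2\times2$ minors. The entries of $M'$ lie in this ideal, so they are divisible by $t^{m+1}$.

(2) The closed set $T_2^0$ is preserved by row and column operations over $K[[t]]$. Consider the matrices
$$M_\epsilon=\begin{pmatrix}t&\epsilon&0\\0&t^2&0\\0&0&0\end{pmatrix},\qquad
N_\epsilon=\begin{pmatrix}t^2&\epsilon t&0\\0&t^2&0\\0&0&t^2\end{pmatrix}.$$
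The only nonzero $2\times2$ minor of $M_\epsilon$ is $t^3$. For $\epsilon\neq0$ it is thus a $2$-jet at a smooth point of $T$. Hence $M_0=\diag(t,t^2,0)$ lies in $T_2^0$.

For $\epsilon\neq0$ the Smith normal form of $N_\epsilon$ is $\diag(t,t^2,t^3)$, which is $M_0$ modulo $t^3$. So $N_\epsilon\in T_2^0$, and therefore $N_0=t^2\cdot\mathrm{Id}$ lies in $T_2^0$. Multiplying by $B$ we get the assertion for invertible $B$, and by density for all $B$.
\end{proof}

Choose linear forms $\lambda_1,\ldots,\lambda_5$ on $\Mat$ such that
\begin{enumerate}
\item[(a)] the five hyperplanes $\lambda_i=0$ cut out a simple normal crossing divisor on $\bP^2\times\bP^2$;
\item[(b)] the subspace $L=\{\lambda_1=\ldots=\lambda_5=0\}$ contains an invertible matrix.
\end{enumerate}
Both conditions hold for a general choice, the first one by Bertini's theorem. Condition (a) implies that the five hyperplane sections have no common point. So $L\cap T=\{0\}$ and $\dim L=4$.

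\begin{theorem}\label{th:example} {\bf Failure of descent of irreducibility.}
Let $d\geq2$ be an integer which is invertible in $K$, and let
$$X=\{(M,x_1,\ldots,x_5)\in T\times\bA^5\mid x_i^d=\lambda_i(M),\ i=1,\ldots,5\}.$$
Then
\begin{enumerate}
\item $X$ is a normal Gorenstein variety of dimension five with a single singular point. In characteristic zero and for $d=2$ the singularity is rational.
\item $X_m$ is reducible for $m=1$ and for every $m\geq3$.
\item $X_2$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose matrices $B_1,\ldots,B_5$ with $\lambda_i(B_j)=\delta_{ij}$. Then $X\simeq\phi^{-1}(T)$ for the morphism
$$\phi:A=L\times\bA^5\to\Mat,\qquad\phi(B,x)=B+\sum_{i=1}^5x_i^dB_i.$$
The origin is the only point of $A\simeq\bA^9$ which is mapped to $0$.

\medskip
{\bf Step 1.} {\bf The singularity of $X$.}

The scheme $X$ is finite and flat over $T$, and is cut out in $T\times\bA^5$ by a regular sequence. So it is Gorenstein of dimension five. By (a), the forms $\lambda_i$ which vanish at a given point of $T\setminus\{0\}$ are part of a system of local parameters there. Extracting their roots preserves smoothness, and extracting the roots of the other forms is \'etale. Hence $X\setminus\{0\}$ is smooth. The origin is singular, because the equations of $X$ in $A$ have no linear terms.

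By Serre's criterion $X$ is normal. Give the entries of $M$ degree $d$ and the $x_i$ degree $1$. The coordinate ring of $X$ is then positively graded, so $X$ is connected. Thus $X$ is a variety.

In the standard grading the $a$-invariant of $T$ is $-3$. So that of $X$ is $-3d-5+5d=2d-5$, which is negative for $d=2$. In characteristic zero, a normal graded Cohen--Macaulay isolated singularity with negative $a$-invariant is rational \cite{Fl}, \cite{Wa}. This proves (1).

\medskip
{\bf Step 2.} {\bf The reducible jet schemes.}

Since $\phi$ maps $X\setminus\{0\}$ into $T\setminus\{0\}$, we have $\phi_m(X_m^0)\subset T_m^0$.

Let $m=1$ or $m\geq3$, and put $j=\lceil(m+1)/2\rceil$. Then
$$j\leq m,\qquad 2j\geq m+1,\qquad 3j<2m+2.$$
Indeed the last inequality is clear for odd $m$, and for even $m$ it is equivalent to $m>2$. Let $B\in L$ be invertible, and consider the $m$-jet $\gamma=(t^jB,0)$ of $A$. Its image is $\phi_m(\gamma)=t^jB$. The $2\times2$ minors of this matrix are divisible by $t^{2j}$, so $\gamma\in X_m$. Its determinant has order $3j<2m+2$. By Lemma \ref{le:T}(1), $\gamma\notin X_m^0$. This proves (2).

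\medskip
{\bf Step 3.} {\bf The second jet scheme.}

A $2$-jet of $A$ at the origin has the form
$$\gamma=(tB'+t^2B'',\ tx'+t^2x''),\qquad B',B''\in L,\quad x',x''\in K^5.$$
Since $d\geq2$, its image is $\phi_2(\gamma)=tB'+t^2C$ for some constant matrix $C$. This jet lies in $T_2$ if and only if the $2\times2$ minors of $B'$ vanish. As $L\cap T=\{0\}$, this means that $B'=0$. We draw two conclusions about the fiber $\pi_2^{-1}(0)\subset X_2$.

First, $B''$, $x'$ and $x''$ are arbitrary, so
$$\dim\pi_2^{-1}(0)=4+5+5=14.$$

Second, every jet in this fiber is mapped to a jet $t^2C$, which lies in $T_2^0$ by Lemma \ref{le:T}(2). The jets at the other points of $X$ are mapped into $T_2^0$ as well. Hence, as sets,
$$X_2=\phi_2^{-1}(T_2^0).$$

Now $\phi_2:A_2\to\Mat_2$ is a morphism between affine spaces of dimension $27$, and $T_2^0$ is irreducible of dimension $15$. By 1(1), every irreducible component of $X_2$ has dimension at least $15$. So no component is contained in $\pi_2^{-1}(0)$, and $X_2$ has only the main component. This proves (3).
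\end{proof}

\begin{corollary}
There exist a Gorenstein variety $X$ of dimension $n$ and an integer $m$, with $X_m$ reducible and $X_{m+1}$ irreducible, if and only if $n\geq5$.
\end{corollary}

\begin{proof}
For $n\geq5$ multiply the variety of Theorem \ref{th:example} by $\bA^{n-5}$. For $n\leq4$ apply Theorem \ref{th:low}.
\end{proof}

\begin{remark}
In Theorem \ref{th:example} the scheme $X_2$ is irreducible and generically smooth. It is not reduced, since otherwise $X_1$ would be integral by Theorem \ref{th:integral}. So $X_2$ has an embedded component. The same must happen for any variety with $X_m$ reducible and $X_{m+1}$ irreducible.
\end{remark}

\begin{thebibliography}{dFEI}

\bibitem[BD]{BD} A. Beilinson, V. Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc. Colloq. Publ. 51, 2004.

\bibitem[BH]{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Univ. Press, 1998.

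\bibitem[dFD]{dFD} T. de Fernex, R. Docampo, \emph{Jacobian discrepancies and rational singularities}, J. Eur. Math. Soc. 16 (2014).

\bibitem[dFEI]{dFEI} T. de Fernex, L. Ein, S. Ishii, \emph{Divisorial valuations via arcs}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem[DS]{DS} E. De Negri, E. Sbarra, \emph{On jet schemes of pfaffian ideals}, Collect. Math. 70 (2019).

\bibitem[Do]{Do} R. Docampo, \emph{Arcs on determinantal varieties}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[ELM]{ELM} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, \emph{Contact loci in arc spaces}, Compos. Math. 140 (2004).

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[El]{El} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978).

\bibitem[Fl]{Fl} H. Flenner, \emph{Rationale quasihomogene Singularit\"aten}, Arch. Math. 36 (1981).

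\bibitem[Is1]{Is1} S. Ishii, \emph{Geometric properties of jet schemes}, Comm. Algebra 39 (2011), arXiv:1003.4874.

\bibitem[Is2]{Is2} S. Ishii, \emph{Mather discrepancy and the arc spaces}, Ann. Inst. Fourier 63 (2013).

\bibitem[KS]{KS} T. Ko\v sir, B. A. Sethuraman, \emph{Determinantal varieties over truncated polynomial rings}, J. Pure Appl. Algebra 195 (2005).

\bibitem[MY]{MY} A. Moreau, R. W. T. Yu, \emph{Jet schemes of the closure of nilpotent orbits}, Pacific J. Math. 281 (2016), arXiv:1411.6427.

\bibitem[Mu1]{Mu1} M. Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, with an appendix by D. Eisenbud and E. Frenkel, Invent. Math. 145 (2001), arXiv:math/0008002.

\bibitem[Mu2]{Mu2} M. Musta\c t\u a, \emph{The dimension of jet schemes of singular varieties}, arXiv:1404.7731.

\bibitem[SH]{SH} I. Swanson, C. Huneke, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, 2006.

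\bibitem[Wa]{Wa} K.-i. Watanabe, \emph{Rational singularities with $k^*$-action}, in: Commutative algebra (Trento, 1981), Dekker, 1983.

\end{thebibliography}

\end{document}
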